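\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\poly}{poly}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{Exact Fairness for Public Outcomes:\\ As Easy, and as Hard, as Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a society may randomize over public outcomes, maximizing Nash welfare gives strong guarantees: the result is Pareto optimal, lies in the core, and has a group harm ratio of $1$. However, the maximizer can be irrational even with three agents and two outcomes, and an arbitrarily good approximation of it may lose these guarantees. Ebadian, Freeman, and Shah asked whether a group harm ratio of exactly $1$, or at least an individual harm ratio of exactly $1$, can be achieved in polynomial time.

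We show that it can, in every domain where weighted utilitarian welfare can be maximized efficiently. We then determine the complexity of the problem more finely. For any compact convex utility set, an exactly fair outcome can be found by solving a number of linear optimization problems that is polynomial in the number of agents and independent of their utilities. Conversely, finding a lottery that is merely proportional and Pareto optimal is as hard as linear programming under strongly polynomial reductions.
\end{abstract}

\section{Introduction}

A fairness criterion promises that a certain kind of complaint will never be justified. To keep such a promise, a decision maker needs to know that a fair outcome exists, and must also be able to produce one.

Existence is well understood in the \emph{public outcomes model}, where $n$ agents have utilities over a common set of outcomes. If the feasible utility vectors form a compact convex set, a maximum Nash welfare (MNW) outcome is proportional, Pareto optimal, and in the core~\cite{FGM16,FMS18}. Ebadian, Freeman, and Shah~\cite{EFS24} proved that it satisfies a stronger criterion, a \emph{group harm ratio} of $1$ ($1$-GHR). This criterion and its pairwise version, an \emph{individual harm ratio} of $1$ ($1$-IHR), carry the ideas of group fairness and envy-freeness over to settings where nothing is allocated to anyone.

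Computation is less satisfactory. For divisible private goods with additive utilities, the MNW utilities are rational and can be found in strongly polynomial time~\cite{Orl10}. For public outcomes they are irrational in general, so the standard approach is to approximate them and accept approximate fairness. Higher precision does not remove the error, because fairness constraints can be tight at the MNW outcome. Nor can the constraints simply be added to the program: there are exponentially many, and each one asks that a point lie \emph{outside} a convex set. Accordingly, \cite{EFS24} compute a $(1+\eps)$-GHR outcome and leave open whether $1$-GHR, or even $1$-IHR, can be achieved in polynomial time.

\subsection{Our Contributions}

In Section~\ref{sec:poly}, we answer both questions positively. Given an oracle that maximizes weighted utilitarian welfare over a possibly exponential set of outcomes, we compute in polynomial time a rational lottery that is exactly $1$-GHR (Theorem~\ref{thm:poly}). The lottery is therefore also exactly $1$-IHR, in the core, and Pareto optimal.

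In Section~\ref{sec:lp}, which contains our main technical result, we remove the dependence on the numbers in the input. For every compact and upper convex utility set, polyhedral or not, $\poly(n)$ linear optimization queries and arithmetic operations produce a $1$-GHR outcome (Theorem~\ref{thm:lp}). When the utility set is given by linear constraints, the queries are ordinary linear programs.

In Section~\ref{sec:hard}, we show that linear programming cannot be avoided. It reduces in strongly polynomial time to finding a proportional and Pareto optimal lottery over an explicit list of outcomes (Theorem~\ref{thm:hard}). We also settle the remaining computational question of~\cite{EFS24}: checking whether an allocation of indivisible goods is $1$-IHR is coNP-complete already for three agents (Theorem~\ref{thm:check}).

\subsection{Summary of Significance and Implications}

Appendix~\ref{app:related} compares our results and techniques with earlier work. Three implications stand out.

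\begin{enumerate}
\item Every criterion below MNW in the hierarchy of~\cite{EFS24} can be satisfied exactly and efficiently, although the MNW outcome itself may have no rational description. This covers randomized voting, public decision making, fractional participatory budgeting, and lotteries over matchings or reviewer assignments.
\item The existence of $1$-GHR outcomes becomes constructive under exactly the hypotheses of~\cite{EFS24}. The procedure stops after a number of queries bounded in terms of $n$ alone.
\item Exact fairness can be achieved in a number of arithmetic operations polynomial in the dimensions of the input if and only if linear programs can be solved in this way (Corollary~\ref{cor:equiv}). In this sense, asking for $1$-GHR costs no more than asking for proportionality and efficiency.
\end{enumerate}

\section{Model}

There is a set $N=\{1,\ldots,n\}$ of $n\ge2$ agents. Each outcome gives every agent a non-negative utility, and $\U\subseteq\R^n_{\ge0}$ is the set of feasible utility vectors. Following~\cite{EFS24}, we assume that $\U$ is compact and \emph{upper convex}: every convex combination of points of $\U$ is coordinatewise at most some point of $\U$. Every agent has positive utility for some outcome. The criteria below are unaffected by rescaling an agent's utilities, so until Section~\ref{sec:hard} we assume that $\max_{u\in\U}u_i=1$ for all $i$.

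We write $x\circ y$ and $x/y$ for the coordinatewise product and quotient, and $\one$ for the all-ones vector. A vector $u$ \emph{dominates} $x$ if $u\ge x$ and $u\ne x$. Define
\[
P=\U-\R^n_{\ge0},\qquad
Q=\{w\in\R^n_{\ge0}: w\cdot u\le1\ \text{for all } u\in\U\},\qquad
\gamma(x)=\max_{w\in Q}w\cdot x .
\]
The set $P$ is closed and convex and contains $\one/n$, so $P=\{x:\gamma(x)\le1\}$ by separation. Also $Q\subseteq[0,1]^n$. The function $\gamma$ is convex, monotone, and positively homogeneous. Its subgradients at $x$ are the vectors $w\in Q$ with $w\cdot x=\gamma(x)$, which we call the \emph{prices} at $x$.

\subsection{Fairness}

A vector $x\in\U$ is \emph{Pareto optimal} if no $u\in\U$ dominates it, and \emph{proportional} if $x_i\ge u_i/n$ for all $u\in\U$ and $i\in N$. For $x>0$, it is \emph{$\alpha$-proportionally fair} if $\frac1n\sum_iu_i/x_i\le\alpha$ for all $u\in\U$.

\begin{definition}[Group Harm Ratio~\cite{EFS24}]
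A vector $x\in\U$ is $1$-GHR if there are no non-empty $S,T\subseteq N$ and $u\in\U$ such that $\frac{|S|}{|S\cup T|}u_i\ge x_i$ for all $i\in S$, with at least one strict inequality, and $u_i\ge x_i$ for all $i\notin S\cup T$.
\end{definition}

The case $T=N$ defines the core, which implies proportionality and Pareto optimality. The case of two distinct singletons defines $1$-IHR: no agent can more than double her utility while hurting at most one other agent.

Our algorithms achieve a stronger property, which rules out every pattern of gains and losses with small denominators.

\begin{definition}[$K$-Fairness]
For an integer $K\ge1$, let $\D_K$ be the set of non-negative rational vectors $d$ with $\sum_id_i=n$ whose entries have a common denominator of at most $K$. A vector $x\in\U$ with $x>0$ is \emph{$K$-fair} if for every $d\in\D_K$, no $u\in\U$ dominates $d\circ x$.
\end{definition}

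\begin{proposition}\label{prop:K}
If $K\ge n$, every $K$-fair vector is $1$-GHR and $(1+1/K)$-proportionally fair.
\end{proposition}
\begin{proof}
Given $S$ and $T$, let $d$ equal $|S\cup T|/|S|$ on $S$, $0$ on $T\setminus S$, and $1$ elsewhere. Then $d\in\D_n$, and a vector witnessing a violation for $S$ and $T$ dominates $d\circ x$.

Next, suppose that $\sum_iu_i/x_i>n(1+1/K)$. The integers $\lfloor Ku_i/x_i\rfloor$ then sum to more than $nK$. Lower them to non-negative integers with sum $nK$ and divide by $K$. This gives $d\in\D_K$ such that $u$ dominates $d\circ x$.
\end{proof}

\subsection{Nash Welfare and Diophantine Approximation}

For weights $\beta>0$ summing to $1$, let $x(\beta)$ maximize $\sum_i\beta_i\log x_i$ over the positive vectors in $P$. It is unique and undominated in $P$, so it lies in $\U$ and $\gamma(x(\beta))=1$. The MNW utility vector is $x(\one/n)$.

\begin{lemma}\label{lem:nash}
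We have $\beta/x(\beta)\in Q$, and hence $\beta\le x(\beta)\le\one$. If all entries of $\beta$ and $\beta'$ are at least $1/(2n)$, then $\|x(\beta')/x(\beta)-\one\|_\infty\le8n^3\|\beta-\beta'\|_1$.
\end{lemma}
\begin{proof}
The first claim is the usual first-order condition, $\sum_i\beta_iu_i/x_i(\beta)\le1$ for all $u\in\U$. For the second, let $r=x(\beta')/x(\beta)$ and $\rho=\|r-\one\|_\infty$. By the first claim, $\sum_i\beta_ir_i\le1$ and $\sum_i\beta'_i/r_i\le1$. Thus $1/(2n)\le r_i\le2n$, and
\[
\frac{\rho^2}{4n^2}\le\sum_i\beta_i\Big(r_i+\frac1{r_i}-2\Big)\le\sum_i(\beta_i-\beta_i')\Big(\frac1{r_i}-1\Big)\le2n\rho\,\|\beta-\beta'\|_1 .\qedhere
\]
\end{proof}

For weights at least $1/(2n)$, the objective is Lipschitz and strongly concave on $P\cap[1/(4n),1]^n$, with parameters polynomial in $n$. This set contains $x(\beta)$ and a cube of side $1/(2n)$. The ellipsoid method therefore finds $x$ with $\|x/x(\beta)-\one\|_\infty\le\eps$ using $\poly(n,\log(1/\eps))$ operations and calls to a separation oracle for $P$~\cite{GLS88}.

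We also use the following result of Lenstra, Lenstra, and Lov\'asz.

\begin{lemma}[\cite{LLL82}]\label{lem:lll}
Given $y\in\mathbb Q^n$ and a rational $\zeta\in(0,1)$, one can find in polynomial time $p\in\Z^n$ and an integer $q$ with $1\le q\le2^{n^2}\zeta^{-n}$ and $\|p-qy\|_\infty\le\zeta$.
\end{lemma}

\section{Exact Fairness in Polynomial Time}\label{sec:poly}

In this section, outcomes are lotteries over a finite set of deterministic outcomes, whose utility vectors are rational and have encoding length at most a given bound $\nu$. A \emph{welfare oracle} takes rational weights $w\ge0$ and returns a deterministic outcome, with its utility vector $u$, that maximizes $w\cdot u$. A polytope given by linear constraints is a special case, with its vertices as the deterministic outcomes.

\begin{example}
Take two outcomes with utility vectors $(1,0,1)$ and $(0,1,\frac12)$. If the first has probability $p$, the product of utilities is $p(1-p)(1+p)/2$. It is maximized only at $p=1/\sqrt3$.
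\end{example}

We therefore look for a different outcome, close to the MNW outcome and on the correct side of every relevant hyperplane. The key observation is that fairness has certificates of polynomial size, even at an irrational point. Diophantine rounding preserves all such certificates at once, without our having to find any of them.

\begin{theorem}\label{thm:poly}
Given a welfare oracle, one can compute a $K$-fair lottery with rational probabilities in time $\poly(n,\nu,\log K)$. In particular, a $1$-GHR lottery can be computed in polynomial time.
\end{theorem}
\begin{proof}
Normalizing the utilities takes $n$ oracle calls and changes $\nu$ polynomially. The oracle optimizes linear functions over the rational polyhedron $P$, so we can also separate over $P$ in polynomial time~\cite[Chapter 6]{GLS88}.

Let $x^*=x(\one/n)$ and $R=\{w\in Q:w\ge\one/n\}$. By Lemma~\ref{lem:nash}, the polytope $R$ contains $w^*=\one/(nx^*)$. For every $d\in\D_K$ we have $w^*\cdot(d\circ x^*)=1$. Hence some \emph{vertex} $w^d$ of $R$ satisfies $w^d\cdot(d\circ x^*)\ge1$. So $x^*$ solves the system
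\begin{equation}\label{eq:system}
x\in P,\qquad x\ge\one/n,\qquad w^d\cdot(d\circ x)\ge1\quad\text{for all }d\in\D_K .
\end{equation}
Every solution $x$ is $K$-fair. Indeed, $w^d>0$, so a vector $u$ dominating $d\circ x$ has $w^d\cdot u>1$ and cannot lie in $\U$. The case $d=\one$ also shows that $x\in\U$.

By Cramer's rule, the facets of $P$ and the vertices of $R$ have encoding length $\poly(n,\nu)$. Thus we can compute a number $B=2^{\poly(n,\nu,\log K)}$ such that \eqref{eq:system} consists of inequalities $a\cdot x\le a_0$ with integer coefficients and $\|a\|_1\le B$.

Let $\bar q=2^{n^2}(3B)^n$. Compute a rational $y$ with $\|y-x^*\|_\infty\le1/(3B\bar q)$, and apply Lemma~\ref{lem:lll} with $\zeta=1/(3B)$. Then $\|p-qx^*\|_\infty\le2/(3B)$. For each inequality of the system,
\[
a\cdot p-qa_0\le a\cdot(p-qx^*)\le\tfrac23 .
\]
The left side is an integer, so it is at most $0$. Hence $x=p/q$ solves \eqref{eq:system}.

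Finally, the ellipsoid method expresses a rational point of $P$, in polynomial time, as a convex combination of oracle answers minus a non-negative vector~\cite[Chapter 6]{GLS88}. Since $x$ is undominated, that vector is zero. The convex combination is the desired lottery.
\end{proof}

\section{A Reduction to Linear Programming}\label{sec:lp}

The preceding algorithm needs $\U$ to be a rational polytope, and its number of steps grows with the length of the input numbers. We now remove both limitations.

A \emph{linear query} returns an optimal solution to a program with a linear objective, linear constraints, and constraints of the forms $\gamma(y)\le t$ and $w\in Q$. Here $y$, $t$, and $w$ are affine in the variables. Suppose that $\U=\{Ap:Cp\le c\}$, where $\{p:Cp\le c\}$ is bounded. Then a linear query is an ordinary linear program, because
\begin{align*}
\gamma(y)\le t&\iff t\ge0\text{ and there is }p\text{ with }Cp\le tc,\ y\le Ap,\\
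w\in Q&\iff w\ge0\text{ and there is }\lambda\ge0\text{ with }C^\top\lambda=A^\top w,\ c\cdot\lambda\le1 .
\end{align*}
One query finds a price at a given point, and so evaluates $\gamma$ and separates over $P$. By \emph{arithmetic operations} we mean $+,-,\times,\div$ and comparisons. We will round only bounded numbers, to $\poly(n,\log K)$ bits, which can be done by binary search.

\begin{theorem}\label{thm:lp}
For every compact and upper convex $\U$, a $K$-fair vector can be found with $\poly(n,\log K)$ arithmetic operations and linear queries, each query having $\poly(n)$ variables and constraints. In particular, $\poly(n)$ operations and queries suffice for $1$-GHR.
\end{theorem}

The algorithm maintains a point $x$ and a subspace $L$. Patterns $d$ with $d-\one\notin L$ are already ruled out with some margin, and each round lowers the dimension of $L$. If the boundary of $P$ bends enough along $L$, the direction of the bend identifies a hyperplane at which to \emph{cut} $L$. The difficulty is that the bend may be arbitrarily slight, so that no precision fixed in advance reveals it. In that case we \emph{jump} to a nearby point where the boundary is as flat as possible. Either it is exactly flat there and we are done, or every point close by bends by a comparable amount, which gives us the scale at which to cut.

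\subsection{Setup}

Set
\[
M=(10nK)^{10n^2}\qquad\text{and}\qquad\eps=M^{-30n}.
\]
We write $a\lesssim b$ for $a\le(10n)^{10}b$; note that $M\ge(10n)^{40}$. Let $\ZZ=\{d-\one:d\in\D_K\}$. Every $z\in\ZZ$ satisfies $z\cdot\one=0$ and $\|z\|_1\le2n$. Let $\Pi_L$ denote orthogonal projection onto a subspace $L$. For $w\in Q$, define
\[
s_x(z)=\gamma(x\circ(\one+z))-\gamma(x),\qquad \gap(x,w)=\gamma(x)-w\cdot x\ge0 .
\]
The \emph{margin} $s_x$ is convex and vanishes at $0$. From the definition of $\gamma$,
\begin{equation}\label{eq:cert}
s_x(z)\ge(w\circ x)\cdot z-\gap(x,w).
\end{equation}
A \emph{move of size $\rho<1$} replaces $x>0$ by $x'=x\circ(\one+y)$, where $\|y\|_\infty\le\rho$. If $\gamma(x)\le2$ and $0\le\one+z\le n\one$, then monotonicity and homogeneity give
\begin{equation}\label{eq:move}
|s_{x'}(z)-s_x(z)|\le4n\rho .
\end{equation}

The \emph{bend} of $x$ along $L$ is
\[
\delta_L(x)=\max_{v\in V_L}s_x(v),\qquad\text{where } V_L=\{\pm\Pi_Le_i/M:i\in N\}
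\]
and $e_i$ is the $i$th unit vector. It is non-negative for every $x\in\R^n$, by convexity. Call $x$ \emph{$\tau$-flat} along $L$ if $s_x(z)\le\tau$ for all $z\in L$ with $\|z\|_1\le1/M$. By convexity, such $z$ then satisfy $s_x(z)\le M\tau\|z\|_1$. Since $z=\sum_iz_i\Pi_Le_i$ for $z\in L$, every $x$ is $\delta_L(x)$-flat along $L$.

We need two tools. The first replaces a real hyperplane by an integer one.

\begin{lemma}\label{lem:round}
Given $\ell\in\R^n$ with $\|\ell\|_\infty=1$, one can find in $\poly(n,\log K)$ operations a vector $p\in\Z^n$ with $\|p\|_1\le M$ and $p\cdot\ell>0$, such that every $z\in\ZZ$ with $p\cdot z>0$ has $\ell\cdot z\ge1/M$.
\end{lemma}
\begin{proof}
Let $\zeta=1/(8nK)$ and $\bar q=2^{n^2}\zeta^{-n}$. Round $\ell$ to within $\zeta/\bar q$ and apply Lemma~\ref{lem:lll}. This gives $\|p-q\ell\|_\infty\le1/(4nK)$ with $1\le q\le\bar q$. Hence $\|p\|_1\le2n\bar q\le M$ and $p\cdot\ell\ge q-1/4>0$. If $z\in\ZZ$ and $p\cdot z>0$, then $p\cdot z\ge1/K$. It follows that $q\,\ell\cdot z\ge1/K-2n/(4nK)$, so $\ell\cdot z\ge1/(2K\bar q)\ge1/M$.
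\end{proof}

The second adjusts the certificate in \eqref{eq:cert} by sliding along a flat part of the boundary.

\begin{lemma}\label{lem:slide}
Let $x>0$ be $\tau$-flat along $L$, and let $w\in Q$ be such that all entries of $b=w\circ x$ are at least $1/(2n)$. Let $c\in L$ satisfy $e=\|c-\Pi_Lb\|_2\le M^{-2}$. By solving a linear system, one can find $z\in L$ with $\|z\|_1\le2n^2e$ such that $x'=x\circ(\one+z)$ satisfies
\[
\Pi_L(w\circ x')=c\qquad\text{and}\qquad\gap(x',w)\le\gap(x,w)+\big(M\tau+\|\Pi_Lb\|_\infty\big)\|z\|_1 .
\]
\end{lemma}
\begin{proof}
The map $z\mapsto\Pi_L(b\circ z)$ is symmetric on $L$, with eigenvalues at least $1/(2n)$. Let $z\in L$ solve $\Pi_L(b\circ z)=c-\Pi_Lb$. Then $\|z\|_1\le2n^2e\le1/M$, and $\gap(x',w)=\gap(x,w)+s_x(z)-b\cdot z$.
\end{proof}

\subsection{The Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
We maintain $x>0$, $w\in Q$, a subspace $L\subseteq\one^\perp$, and a number $g>0$. Write $b=w\circ x$ and $k=\dim L$. At the start of each round:
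\begin{enumerate}
\item[(I1)] $b$ is orthogonal to $L$, and $\|b-\one/n\|_\infty\le1/(2n)$;
\item[(I2)] $\gap(x,w)\le g$;
\item[(I3)] $s_x(z)\ge M^{12k}g$ for all $z\in\ZZ\setminus L$.
\end{enumerate}

\medskip\noindent\emph{Initialization.}
To \emph{solve for} weights $\beta$ means to compute $x$ with $\|x/x(\beta)-\one\|_\infty\le\eps$ and to set $w=(1-\eps)\beta/x$. Then $0\le w\le\beta/x(\beta)$, so $w\in Q$ by Lemma~\ref{lem:nash}. Moreover, $b=(1-\eps)\beta$ and $\gap(x,w)\le2\eps$. We start by solving for $\one/n$ and setting $L=\one^\perp$ and $g=2\eps$. The invariants hold because $\ZZ\subseteq L$.

There will be at most $n-1$ rounds. Each at most doubles $g$ and changes every entry of $b$ by at most $7/M$ in total. Therefore $g\le2^n\eps$ throughout, the norm bound in (I1) always holds, and $\gamma(x)=b\cdot\one+\gap(x,w)\le2$.

Consider a round with $k\ge1$, and let $B=M^{12k-7}$. Call the state \emph{ready} if (I1) and (I2) hold, and
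\[
\delta_L(x)\ge Bg\qquad\text{and}\qquad s_x(z)\ge Bg\ \text{ for all }z\in\ZZ\setminus L .
\]
If $\delta_L(x)\ge Bg$, the state is already ready. Otherwise we jump, which either ends the rounds or produces a ready state. From a ready state we cut.

\medskip\noindent\emph{The jump.}
Suppose that $\delta_L(x)<Bg$. Write $x^y=x\circ(\one+y)$, and minimize over $y\in\R^n$ the function
\[
\Psi(y)=\gap(x^y,w)+M^{-1}\delta_L(x^y)+M^{-4}\|y\|_\infty .
\]
All three terms are non-negative, so the minimum is attained. The function $\delta_L$ need not be convex, but
\[
\gamma(x^y)+M^{-1}\delta_L(x^y)=(1-M^{-1})\,\gamma(x^y)+M^{-1}\max_{v\in V_L}\gamma(x^y\circ(\one+v)).
\]
Hence $\Psi$ is convex and can be minimized by one linear query. Let $y$ be a minimizer, and put $x_1=x^y$ and $\delta_1=\delta_L(x_1)$. Since $\Psi(y)\le\Psi(0)\le g+Bg/M\le2Bg/M$, we have
\begin{equation}\label{eq:jump}
\|y\|_\infty\le2M^3Bg\le M^{-18n}\qquad\text{and}\qquad\delta_1\le2Bg\le M^{-18n}.
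\end{equation}

The optimality condition $0\in\partial\Psi(y)$ reads
\[
(1-M^{-1})\,w_1\circ x+M^{-1}\bar c-b+M^{-4}\xi=0 .
\]
Here $w_1$ is a price at $x_1$, $\|\xi\|_1\le1$, and $\bar c$ is a convex combination of vectors $(\one+v)\circ w'\circ x$ with $v\in V_L$ and $w'\in Q$. As $\gamma(x)\le2$, the entries of $w_1\circ x$ and $\bar c$ lie in $[0,4]$. So there is a price $w_1$ at $x_1$ with $\|w_1\circ x-b\|_\infty\le5/M$, and one more query finds such a price. Put $b_1=w_1\circ x_1$. Then $\|b_1-b\|_\infty\le6/M$, and in particular $w_1>0$. Applying \eqref{eq:cert} at $x_1$ to the vectors of $V_L$ gives
\begin{equation}\label{eq:tilt}
\|\Pi_Lb_1\|_\infty\le M\delta_1 .
\end{equation}

If $\delta_1=0$, we set $x=x_1$ and go to the final step below. Otherwise, apply Lemma~\ref{lem:slide} to $(x_1,w_1)$ with $\tau=\delta_1$ and $c=0$. We obtain $z\in L$ and $x_2=x_1\circ(\one+z)$ such that
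\[
w_1\circ x_2\perp L,\qquad\|z\|_1\lesssim M\delta_1,\qquad\gap(x_2,w_1)\lesssim M^2\delta_1^2 .
\]
The gap is now quadratic in $\delta_1$. We claim that the bend $\delta_2=\delta_L(x_2)$ is still at least $\delta_1/2$.

Indeed, $x_2=x^{y'}$ for $y'=y+(\one+y)\circ z$. Using $\Psi(y)\le\Psi(y')$, then $b\cdot z=0$, and then \eqref{eq:jump}, we get
\begin{align*}
M^{-1}(\delta_1-\delta_2)&\le s_{x_1}(z)-b\cdot((\one+y)\circ z)+2M^{-4}\|z\|_\infty\\
&\le\big(M\delta_1+\|y\|_\infty+2M^{-4}\big)\|z\|_1\ \le\ 4M^{-4}\|z\|_1\ \le\ M^{-2}\delta_1 .
\end{align*}
This proves the claim.

Let $g_2=\delta_1/(2B)$, so that $0<g_2\le g$ and $\delta_2\ge Bg_2$. Since $B\delta_1\le2B^2g\le M^{-4}$, we also have $\gap(x_2,w_1)\le g_2$. By \eqref{eq:move} and \eqref{eq:jump}, the two moves reduce each margin by at most $M^4Bg=M^{12k-3}g$. By (I3), the margins on $\ZZ\setminus L$ are therefore at least $Bg$, both at $x_1$ and at $x_2$. So $(x_2,w_1,L,g_2)$ is ready, and it becomes the current state.

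\medskip\noindent\emph{The cut.}
Let $(x,w,L,g)$ be ready. Choose $v\in V_L$ with $s_x(v)=\delta_L(x)$, and a price $w'$ at $x\circ(\one+v)$. Put $\ell=\Pi_L(w'\circ x)$. The subgradient inequality gives
\[
s_x(z)\ge\delta_L(x)+\ell\cdot(z-v)\qquad\text{for all }z\in L .
\]
Taking $z=0$ shows that $\ell\ne0$. Also, $\ell\cdot v\le\|\ell\|_\infty/M$ by the definition of $V_L$. Apply Lemma~\ref{lem:round} to $\ell/\|\ell\|_\infty$ to obtain $p$. Every $z\in\ZZ\cap L$ with $p\cdot z>0$ has $\ell\cdot(z-v)\ge0$, and so
\begin{equation}\label{eq:side}
s_x(z)\ge\delta_L(x)\ge Bg .
\end{equation}

Thus one side of the hyperplane $p^\perp$ has a large margin. We give up a little of it to create a margin on the other side. Let $t=Bg/M^3$. We construct a pair $(x^+,w^+)$, with $w^+\in Q$, by a move of size $\rho\lesssim Mt$ such that
\begin{equation}\label{eq:retilt}
\Pi_L(w^+\circ x^+)=-t\,\Pi_Lp\qquad\text{and}\qquad\gap(x^+,w^+)\le2g .
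\end{equation}
There are two cases.

\begin{itemize}
\item \emph{No jump has occurred so far.} Then $(x,w)$ was obtained by solving for some $\beta\perp L$, and $g\ge2\eps$. Solve for $\beta-\frac{t}{1-\eps}\Pi_Lp$. These weights sum to $1$ because $L\subseteq\one^\perp$. This gives \eqref{eq:retilt}, and Lemma~\ref{lem:nash}, together with $\eps\le t$, bounds the size of the move.

\item \emph{A jump has occurred.} Just before the first jump, the point was $M^{-18n}$-flat along the subspace of that round, which contains $L$. There have been at most $3n$ moves since then, each of size at most $M^{-17n}$. By \eqref{eq:move}, $x$ is $M^{-16n}$-flat along $L$. Keep $w^+=w$ and apply Lemma~\ref{lem:slide} with $c=-t\,\Pi_Lp$. The move has $\|z\|_1\lesssim Mt$. Since $\Pi_Lb=0$ and $t\le M^{12n}g$, the gap grows by at most $M^{1-16n}\|z\|_1\le g$.
\end{itemize}

The new state is $(x^+,w^+,L\cap p^\perp,2g)$. Its subspace has dimension $k-1$, since $\ell\in L$ and $p\cdot\ell>0$. Orthogonality in (I1) and the bound (I2) follow from \eqref{eq:retilt}. The cut and the slide inside the jump together change $b$ by less than $1/M$, which confirms the bound of $7/M$ per round.

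For (I3), take $z\in\ZZ$ outside $L\cap p^\perp$. If $z\notin L$ or $p\cdot z>0$, then readiness, \eqref{eq:side}, and \eqref{eq:move} give $s_{x^+}(z)\ge Bg-4n\rho\ge Bg/2$. Otherwise $z\in L$ and $p\cdot z\le-1/K$. Then \eqref{eq:cert} and \eqref{eq:retilt} give
\[
s_{x^+}(z)\ge t/K-2g=(M^{12k-10}/K-2)\,g .
\]
Both bounds are at least $M^{12(k-1)}\cdot2g$, as required.

\medskip\noindent\emph{The final step.}
The rounds end when $L=\{0\}$ or when a jump finds $\delta_1=0$. In both cases, $s_x(z)>0$ for all $z\in\ZZ\setminus L$. Let $\hat x=x/\gamma(x)\in P$. With one query, find $u\in P$ maximizing $\one\cdot u$ subject to $u\ge\hat x$. This vector is positive and undominated in $P$, so it lies in $\U$. We show that it is $K$-fair.

Let $d=\one+z\in\D_K$. If $z\notin L$, then $\gamma(d\circ u)\ge\gamma(d\circ\hat x)>1$, so no point of $\U$ dominates $d\circ u$. If $L=\{0\}$, the only other pattern is $d=\one$, and we are done.

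If instead $\delta_1=0$, then $w_1$ is a positive price at $\hat x$, which forces $u=\hat x$. By \eqref{eq:tilt}, $w_1\circ u\perp L$. For $z\in L$ we thus have $w_1\cdot(d\circ u)=1$. Any $u'$ dominating $d\circ u$ has $w_1\cdot u'>1$, and so lies outside $\U$.

Each of the at most $n-1$ rounds uses $\poly(n,\log M)=\poly(n,\log K)$ operations and queries.
\end{proof}

\section{Hardness}\label{sec:hard}

Theorem~\ref{thm:lp} relies on a linear programming solver. We now show that any exact algorithm must, in effect, contain one. This holds already for \emph{randomized voting}, where the input lists the utilities of $n$ agents for $m$ outcomes and the output is a lottery. Rational inputs are given as pairs of integers.

\begin{theorem}\label{thm:hard}
Linear programming reduces in strongly polynomial time to finding a proportional and Pareto optimal lottery in randomized voting.
\end{theorem}
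\begin{proof}
Linear programming reduces in strongly polynomial time to deciding whether the origin lies in the convex hull of given points~\cite{DHR20}. So let $A\in\Z^{r\times m}$ have entries of absolute value at most $C$, where $C\ge1$. We must decide whether $Ap=0$ for some probability vector $p$. Let $\Delta=(2r+1)!\,C^{2r+1}$. By Cramer's rule, the minimum of $\|Ap\|_\infty$ over probability vectors is either $0$ or at least $1/\Delta$.

Take $n=2r$ agents and let $\eta=1/(3C(n+1)\Delta)$. For each agent there is a \emph{private} outcome, which gives her $n$ and everyone else $0$. For each column $j$ there is a \emph{shared} outcome, which gives agents $i$ and $r+i$, for $i\le r$, the utilities
\[
(1+\eta)\Big(1+\frac{A_{ij}}{2C}\Big)\qquad\text{and}\qquad(1+\eta)\Big(1-\frac{A_{ij}}{2C}\Big).
\]
This instance is constructed in strongly polynomial time. The shared utilities lie in $[0,2]$, so each agent's maximum utility is $n$, and proportionality means $x\ge\one$.

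Consider a proportional and Pareto optimal lottery. Let $x$ be its utility vector and $\lambda$ the total probability of the shared outcomes, so that $\sum_i(x_i-1)=n\lambda\eta$. Put $\lambda_0=1/(1+\eta)$. We claim that $Ap=0$ has a solution if and only if $\lambda\ge\lambda_0$.

Suppose that $Ap=0$ and $\lambda<\lambda_0$. Placing probability $\lambda_0p_j$ on shared outcome $j$ gives every agent exactly $1$. The remaining probability is $\lambda_0\eta$. Placed on private outcomes, it distributes a total utility of $n\lambda_0\eta>n\lambda\eta$ in any way we like. So $x$ is dominated, a contradiction.

Conversely, suppose that $\lambda\ge\lambda_0$, and let $p$ be the lottery conditioned on the shared outcomes. Put $c=\lambda(1+\eta)\in[1,1+\eta]$. Private outcomes give any agent at most $n(1-\lambda)\le n\eta$. Proportionality for agents $i$ and $r+i$ therefore yields
\[
1\le n\eta+c-c\,\frac{|(Ap)_i|}{2C}.
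\]
Hence $\|Ap\|_\infty\le2C(n+1)\eta<1/\Delta$, and the minimum must be $0$.
\end{proof}

\begin{corollary}\label{cor:equiv}
Consider any criterion that follows from $1$-GHR and implies proportionality and Pareto optimality, such as the core or $1$-GHR itself. On rational inputs, it can be achieved in randomized voting with $\poly(n,m)$ arithmetic operations if and only if linear programs can be solved with a number of arithmetic operations polynomial in their numbers of variables and constraints.
\end{corollary}
\begin{proof}
Combine Proposition~\ref{prop:K} with Theorems~\ref{thm:lp} and~\ref{thm:hard}. In the reduction of Theorem~\ref{thm:lp}, keep each intermediate number as a pair of integers.
\end{proof}

\textbf{Indivisible goods.} Checking whether an allocation of indivisible goods is $1$-IHR is easy for two additive agents and coNP-complete for a variable number of agents~\cite{EFS24}. The case of a larger constant number was left open there.

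\begin{theorem}\label{thm:check}
For every fixed $n\ge3$, checking whether an allocation of indivisible goods among $n$ agents with additive utilities is $1$-IHR is coNP-complete.
\end{theorem}
\begin{proof}
A violating allocation is a certificate, so the problem is in coNP. We reduce from Partition, with positive integers $c_1,\ldots,c_m$ of sum $2T$. Agent~1 holds a good worth $2T$ to her. Agent~2 holds $m$ \emph{number goods}, the $j$th of which is worth $c_j$ to both agents 1 and~2. Agent~3 holds two goods worth $1$ each to her. The first is worth $T$ to agent~2, and the second is worth $T+1$ to agent~1. Every further agent holds one good that only she values. All other values are zero.

Only agent~1 could more than double her utility. If agent~3 is not hurt, agent~1 gets at most $4T$, which is not enough. So in a violation agent~3 is hurt and agent~2 is not. Agent~2 then needs number goods worth at least $T$. Agent~1 needs number goods worth more than $4T-2T-(T+1)=T-1$. These demands can be met together exactly when the Partition instance has a solution. In that case, giving agent~3's goods to agents 2 and~1 completes a violation.
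\end{proof}

\section{Discussion}

The irrationality of the MNW outcome turns out not to obstruct the exact computation of its main fairness guarantees. Two limits of our results should be noted. Theorem~\ref{thm:lp} counts operations and queries and does not bound the length of intermediate numbers; polynomial bit complexity comes from the separate algorithm of Theorem~\ref{thm:poly}. Also, both algorithms use lattice reduction at high precision, and we make no claim that they are practical. Can one algorithm achieve both bounds? Is there a simple combinatorial algorithm for approval utilities? And how hard is $1$-IHR when Pareto optimality is not required?

\appendix
\section{Detailed Comparison with Prior Work}\label{app:related}

\textbf{The core for divisible public goods.} Fain, Goel, and Munagala~\cite{FGM16} obtain core outcomes from a convex program, and Aziz, Bogomolnaia, and Moulin~\cite{ABM19} study the Nash rule for approval utilities. Kroer and Peters~\cite{KP25} give convex programs for Lindahl equilibria with and without funding caps. These programs can have irrational optima and are solved approximately. Our results concern the utility-scaling core of~\cite{FMS18,EFS24}. For linear utilities without caps, it coincides with the core in which a coalition spends its share of the budget. With caps the two notions differ, and we do not treat the latter.

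\textbf{Envy-freeness.} In one-sided matching, finding an envy-free and Pareto optimal lottery is PPAD-complete~\cite{TV24}. By Theorem~\ref{thm:poly}, the harm ratio can be combined with exact efficiency in polynomial time in the same domain.

\textbf{Techniques.} Rounding that preserves all short linear inequalities is due to Lov\'asz~\cite{Lov86} and Frank and Tardos~\cite{FT87}; the rounding step of Theorem~\ref{thm:poly} and Lemma~\ref{lem:round} are instances of it. In market computation it is used to recover an optimum already known to be rational~\cite{Jai07,Vaz12}. Here the optimum may be irrational, and the vertex certificates in \eqref{eq:system} are what allow a different point to inherit its guarantees. The penalized minimization in the jump is in the spirit of Ekeland's variational principle~\cite{Eke74}. To our knowledge, the cut-and-jump procedure and the equivalence with linear programming are new.

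\end{document}
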